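# A short proof of the minimax capacity loss theorem for sub-Nyquist universal sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Goldsmith and Eldar determined the minimax rate loss of a sub-Nyquist sampler that does not know which subbands are active. We prove their full theorem without concentration of measure or eigenvalue estimates. The determinant that gives the rate is a positive combination of principal minors of a projection, and the average of these minors is the same for every sampler. For a Gaussian sampler, one chi-square computation and Markov's inequality show that no minor we need is far below average. The proof also gives smaller error terms and the exact limiting loss at every fixed SNR.

## 1. Introduction

### The problem

A channel of bandwidth $W$ has $n$ subbands. A set $s\subseteq[n]$ of $k$ subbands, called the state, is active. A sampler is a matrix $Q\in\mathbb C^{m\times n}$ of rank $m$. Here $0<k,m<n$. Write $\rho>0$ for the SNR, and put

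$$\alpha=\frac mn,\qquad \beta=\frac kn,\qquad a=\min(\alpha,\beta),\qquad b=\max(\alpha,\beta).$$

Let $B=(QQ^*)^{-1/2}Q$, and let $B_s$ consist of the columns of $B$ indexed by $s$. In units of $W/2$, the loss and the minimax loss defined in [1] are

$$L_s(Q)=a\log(1+\rho)-\frac1n\log\det(I_m+\rho B_sB_s^*),\qquad L=\inf_Q\max_{|s|=k}L_s(Q).$$

Logarithms are natural, and $H$ is the binary entropy function. Set

$$h=H(a)-bH(a/b),\qquad \Lambda=a\log(1+1/\rho),\qquad \Psi=\min\Big\{\Big\lceil\frac{\gamma}{b-a}\Big\rceil\frac1\rho,\ \frac{1+a}{\sqrt\rho}\Big\},$$

where $\gamma=a$ if $\beta\le\alpha$ and $\gamma=1-a$ if $\beta>\alpha$. When $a=b$, a fraction with denominator $b-a$ is read as $+\infty$. The *Gaussian sampler* $M\in\mathbb R^{m\times n}$ has independent $N(0,1)$ entries.

### The known result

**Theorem 1** (Chen, Goldsmith and Eldar [1, Theorems 1 and 3]). *Fix $\alpha,\beta\in(0,1)$. There is a constant $c$, independent of $n$ and $\rho$, such that*

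$$h+\Lambda-\Psi-\frac{\log(n+1)}n\ \le\ L\ \le\ h+\Lambda+E,$$

*where*

- *(a) $E=c\,n^{-1/3}\log n$ if $\beta<\alpha$ and $\alpha+\beta<1$;*
- *(b) $E=c\,n^{-1/3}\log n$ if $\beta>\alpha$;*
- *(c) $E=c\,\rho^{1/3}n^{-1/3}\log n$ in the remaining cases.*

*Moreover, $\max_sL_s(M)$ obeys the upper bound with probability greater than $1-Ce^{-n}$, for a constant $C$.*

The constants in [1] depend on the fixed ratios $\alpha,\beta$ (see the footnote to Lemma 3 there), and we use the same convention. We will obtain $C=1$.

The proof in [1] is the only one I know. Its lower bound is an averaging argument. Its upper bound takes four appendices and treats (a), (b) and (c) by three different arguments. These use Guionnet–Zeitouni concentration [2], a truncated logarithm, a count of small eigenvalues, tail bounds for the least singular value and the condition number, and Wishart and inverse Wishart distribution theory. The concentration method is developed further in [3].

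### What is new

We prove the following stronger statement by an elementary argument. Define

$$\mu_l=\binom ml\Big/\binom nl,\qquad \Phi_k=\sum_{l=0}^k\binom kl\mu_l\,\rho^l,\qquad \lambda=a\log(1+\rho)-\frac1n\log\Phi_k .$$

**Theorem 2.**

*(i) Every sampler $Q$ satisfies $\max_{|s|=k}L_s(Q)\ge\lambda$.*

*(ii) Fix an integer $t\ge1$. With probability greater than $1-e^{-n}$, simultaneously for all $k$ and $\rho$,*

$$\max_{|s|=k}L_s(M)\le\lambda+\frac2t+\frac{2t}n\log n+\mathbf 1_{\{|k-m|<2t\}}\,\frac{2t}n\log(1+\rho).$$

*(iii) We have*

$$h+\Lambda-\psi-\frac{\log(n+1)}n\le\lambda\le h+\Lambda+\frac{\log(n+1)}n,$$

*where*

$$\psi=\min\Big\{\frac{a(1-a)}{b-a}\log(1+\rho^{-1}),\ (1+a)\log(1+\rho^{-1/2})\Big\}.$$

This implies Theorem 1. It also improves the order of $E$ for fixed $\alpha,\beta$:

| Regime | In [1] | Here |
|---|---|---|
| (a) and (b) | $n^{-1/3}\log n$ | $\sqrt{(\log n)/n}$ |
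| (c) with $\beta<\alpha$ | $\rho^{1/3}n^{-1/3}\log n$ | $\sqrt{(\log n)/n}$ |
| $\alpha=\beta$ | $\rho^{1/3}n^{-1/3}\log n$ | $\sqrt{\log(n(1+\rho))/n}$, for $\rho\le e^n$ |

The bounds of Theorem 1 leave a gap $\Psi$ as $n\to\infty$. Parts (i) and (ii) close this gap at every fixed SNR (Corollary 4).

**Credit.** Part (i) is the averaging argument of [1], which we rederive in a few lines. The second estimate in $\psi$ is also from [1]. The moments of the minors in Section 3 are classical, going back to Wilks [4] and Bartlett [5]; see Rouault [6, §2]. We derive the one formula we need. Zhang [7] recently combined positive moments of such minors with a union bound to control the largest minor, in a problem from convex geometry. The passage from $P$ to $I-P$ in Section 4 is the Naimark complement of frame theory. The new step is to prove the upper bound term by term, from the same expansion that gives the lower bound.

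Beyond basic linear algebra and the chi-square distribution, we use only the textbook estimate [8, Example 11.1.3]

$$\frac{e^{NH(j/N)}}{N+1}\le\binom Nj\le e^{NH(j/N)}.\tag{1}$$

## 2. Every sampler has the same average

Since $BB^*=I_m$, the matrix $P=B^*B$ is an orthogonal projection of rank $m$. Write $P[T]$ for its principal submatrix on $T\subseteq[n]$, with $\det P[\varnothing]=1$. The identity $\det(I+XY)=\det(I+YX)$ and the expansion in principal minors give

$$F_s(P):=\det(I_m+\rho B_sB_s^*)=\det(I+\rho P[s])=\sum_{T\subseteq s}\rho^{|T|}\det P[T].\tag{2}$$

All terms are nonnegative because $P$ is positive semidefinite.

For $s=[n]$, the determinant equals $(1+\rho)^m$. Comparing coefficients, the principal minors of order $l$ have sum $\binom ml$, and hence average $\mu_l$. A uniformly random $l$-subset of a uniformly random $k$-set is itself uniform. So (2) shows that

> for every $P$, the average of $F_s(P)$ over all $k$-sets $s$ is $\Phi_k$.

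By definition,

$$L_s(Q)=\lambda-\frac1n\log\frac{F_s(P)}{\Phi_k}.\tag{3}$$

Some state has $F_s(P)\le\Phi_k$, which proves Theorem 2(i). ∎

## 3. One moment computation

Call a random real orthogonal projection $P$ *invariant* if $O^\top PO$ has the same law as $P$ for every orthogonal matrix $O$. The projection $P=M^\top(MM^\top)^{-1}M$ of the Gaussian sampler is invariant, because $MO$ has the same law as $M$. Then $I-P$ is also invariant, and has rank $n-m$.

**Lemma 3.** *Let $P$ be an invariant projection of rank $m$ on $\mathbb R^n$, and let $t\ge1$ be an integer. If $|T|=l\le m-2t$, then*

$$\mathbb E\big[(\det P[T])^{-t}\big]\le\big(n^{2t}/\mu_l\big)^t.$$

*Proof.* The case $l=0$ is trivial, so let $l\ge1$. Consider $l$ independent standard Gaussian vectors in $\mathbb R^N$, where $N\ge l+2t$. Their Gram determinant is the product of the squared distances from each vector to the span of its predecessors. Conditioning successively shows that these squared distances are independent, with laws $\chi^2_N,\dots,\chi^2_{N-l+1}$. For $\nu>2t$,

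$$\mathbb E\big[(\chi^2_\nu)^{-t}\big]=\frac{\Gamma(\nu/2-t)}{2^t\,\Gamma(\nu/2)}=\prod_{j=1}^t\frac1{\nu-2j}.$$

So the moment of order $-t$ of the Gram determinant is

$$g_N=\prod_{j=1}^t\prod_{i=0}^{l-1}\frac1{N-i-2j}.$$

Let $G$ be an $n\times l$ standard Gaussian matrix independent of $P$. We compute $\mathbb E[\det(G^\top PG)^{-t}]$ in two ways.

- *Condition on $P$.* The columns of $PG$ are independent standard Gaussian vectors in an $m$-dimensional space, and $G^\top PG$ is their Gram matrix. So the expectation is $g_m$.
- *Condition on $G$.* Write $G=UR$, where $U$ has orthonormal columns and $R$ is square. Then $\det(G^\top PG)=\det(G^\top G)\det(U^\top PU)$. By invariance, $U^\top PU$ has the law of $P[T]$. So the expectation is $g_n\,\mathbb E[(\det P[T])^{-t}]$.

Put $r_i=(n-i)/(m-i)$ for $0\le i<m$. We have shown that

$$\mathbb E\big[(\det P[T])^{-t}\big]=\frac{g_m}{g_n}=\prod_{j=1}^t\big(r_{2j}\,r_{2j+1}\cdots r_{2j+l-1}\big).$$

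Now $1\le r_i\le n$ and $r_0\cdots r_{l-1}=1/\mu_l$. Hence each of the $t$ bracketed products is at most $r_0\cdots r_{l+2t-1}\le n^{2t}/\mu_l$. ∎

## 4. No state is far below average

We prove Theorem 2(ii). Let $P$ be the projection of the Gaussian sampler, and put

$$\eta=n^{-2t}e^{-2n/t}.$$

If $|T|\le m-2t$, then Lemma 3 and Markov's inequality give

$$\Pr\big(\det P[T]<\eta\,\mu_{|T|}\big)\le(\eta\, n^{2t})^t=e^{-2n}.$$

The same holds for $I-P$, with $n-m$ in place of $m$ throughout. There are at most $2^n$ events in all: the sets used for $P$ have fewer than $m$ elements, while the complements of those used for $I-P$ have more than $m$. So with probability at least $1-2^ne^{-2n}>1-e^{-n}$,

$$\det P[T]\ge\eta\,\mu_{|T|}\qquad\text{whenever }|T|\le m-2t,\tag{4}$$

and the corresponding statement holds for $I-P$. This event involves neither $k$ nor $\rho$.

We claim that on this event every $k$-set $s$ satisfies

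$$\frac{F_s(P)}{\Phi_k}\ge\begin{cases}\eta&\text{if }|k-m|\ge2t,\\[2pt] \eta\,(1+\rho)^{-2t}&\text{if }|k-m|<2t.\end{cases}\tag{5}$$

By (3), this is exactly Theorem 2(ii).

**If $k\le m-2t$,** substitute (4) into each term of (2). This gives $F_s(P)\ge\eta\,\Phi_k$.

**If $m-2t<k\le m$,** choose $s'\subseteq s$ of size $k'=\max(k-2t,0)$. Since $\mu_l\le\mu_{l-1}$, Pascal's rule gives $\Phi_{j+1}\le(1+\rho)\Phi_j$. Therefore

$$F_s(P)\ \ge\ F_{s'}(P)\ \ge\ \eta\,\Phi_{k'}\ \ge\ \eta\,(1+\rho)^{-2t}\,\Phi_k.$$

The first inequality drops terms from (2). The second is the previous case, or reads $1\ge\eta$ when $k'=0$.

**If $k>m$,** let $\bar s=[n]\setminus s$. Since $B_sB_s^*=I_m-B_{\bar s}B_{\bar s}^*$,

$$\begin{aligned}F_s(P)&=\det\big((1+\rho)I_m-\rho B_{\bar s}B_{\bar s}^*\big)\\&=(1+\rho)^{m+k-n}\det\big((1+\rho)I_{n-k}-\rho P[\bar s]\big)\\&=(1+\rho)^{m+k-n}F_{\bar s}(I-P).\end{aligned}$$

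The prefactor is the same for all $k$-sets. So the ratio of $F_s(P)$ to its average equals the ratio of $F_{\bar s}(I-P)$ to its average. The size $n-k$ of $\bar s$ is below the rank $n-m$ of $I-P$, and the difference is still $|k-m|$. The two previous cases, applied to $I-P$, give (5). ∎

## 5. Evaluating $\lambda$

We prove Theorem 2(iii). Put $p=\min(k,m)$, $q=\max(k,m)$ and $\epsilon=1/\rho$. The sum defining $\Phi_k$ is symmetric in $k$ and $m$. Factoring out its top term, and writing $l=p-j$, gives

$$\Phi_k=\sum_{l=0}^p\binom pl\frac{\binom ql}{\binom nl}\rho^l=\rho^p\,\frac{\binom qp}{\binom np}\,S,\qquad S=\sum_{j=0}^p\binom pj\epsilon^j\prod_{i=1}^j\frac{n-p+i}{q-p+i}.$$

Hence

$$\lambda=\Lambda+\frac1n\log\frac{\binom np}{\binom qp}-\frac1n\log S.$$

By (1), the middle term is within $\log(n+1)/n$ of $h$. Clearly $S\ge1$, so it remains to show that $S\le e^{n\psi}$.

If $q>p$, each fraction in $S$ is at most $\theta=(n-p)/(q-p)$, and $\theta\ge1$. By Bernoulli's inequality,

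$$S\le(1+\theta\epsilon)^p\le(1+\epsilon)^{p\theta},\qquad\text{where }\ p\theta=n\,\frac{a(1-a)}{b-a}.$$

In all cases, the product in $S$ is at most $\binom{n-p+j}j\le\binom nj$. So

$$S\le\sum_{j=0}^p\binom pj\epsilon^{j/2}\cdot\binom nj\epsilon^{j/2}\le(1+\sqrt\epsilon)^{p}(1+\sqrt\epsilon)^{n}.$$

These are the two bounds in $\psi$, and Theorem 2 is proved. ∎

## 6. Deduction of Theorem 1

**Lower bound.** Since $\log(1+x)\le x$ and $a(1-a)\le\gamma$, we have $\psi\le\Psi$. Apply Theorem 2(i) and (iii).

**Upper bound.** It suffices to prove the statement about $M$, since an event of positive probability contains a sampler. Take $t=\lceil\sqrt{n/\log n}\,\rceil$, so that $t\le2\sqrt{n/\log n}$. By Theorem 2(ii) and (iii), with probability greater than $1-e^{-n}$,

$$\max_sL_s(M)-h-\Lambda\ \le\ \frac{\log(n+1)}n+6\sqrt{\frac{\log n}n}+\mathbf 1_{\{|k-m|<2t\}}\frac{4\log(1+\rho)}{\sqrt{n\log n}}.\tag{6}$$

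*Suppose $\alpha\ne\beta$, which covers (a) and (b).* Then $|k-m|=(b-a)n\ge2t$ for all but finitely many $n$. For those $n$, the right side of (6) is $O(\sqrt{(\log n)/n})$ uniformly in $\rho$, which is stronger than required.

The finitely many exceptional $n$ affect only the constant. Almost surely any $m$ columns of $M$ are linearly independent, so

$$\kappa=\min_{|T|\le m}\frac{\det P[T]}{\mu_{|T|}}>0.$$

This variable does not involve $\rho$, and (2) gives $F_s(P)\ge\kappa\,\Phi_k$. For each exceptional $n$, choose $\kappa_n>0$ with $\Pr(\kappa\ge\kappa_n)>1-e^{-n}$. On that event, (3) gives $\max_sL_s(M)\le\lambda+\frac1n\log(1/\kappa_n)$. Apply (iii) and enlarge $c$ to cover these finitely many values.

*Case (c).* If $\rho\ge1$, then $\log(1+\rho)\le3\rho^{1/3}$. So the right side of (6) is $O(\rho^{1/3}n^{-1/3}\log n)$ for all $n\ge2$.

If $\rho<1$, no error term is needed. Indeed $F_s(P)\ge1$, and $h\ge0$ by concavity of $H$. So every sampler satisfies

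$$L_s(Q)\le a\log(1+\rho)\le\Lambda\le h+\Lambda.$$

This completes the proof of Theorem 1. ∎

## 7. Two by-products

Neither is needed for Theorem 1.

**Very high SNR when $\alpha=\beta$.** Section 6 proved the first two rows of the table. For the third, put $K=\log(n(1+\rho))$ and take $t=\lceil\sqrt{n/K}\,\rceil$ in Theorem 2. This gives, for all parameters,

$$0\le L-\lambda\le4\sqrt{K/n}+2K/n.\tag{7}$$

The right side is $O(\sqrt{K/n})$ when $\rho\le e^n$. It tends to zero whenever $\log(1+\rho)=o(n)$, whereas the error in Theorem 1(c) requires $\rho=o(n/\log^3n)$.

**The limit at every SNR.**

**Corollary 4.** *Fix $\alpha,\beta\in(0,1)$ and $\rho>0$. Let $x$ be the unique root in $(0,a)$ of*

$$\rho(\alpha-x)(\beta-x)=x(1-x).$$

*Then, as $n\to\infty$ with $\alpha n$ and $\beta n$ integers,*

$$L\longrightarrow a\log(1+\rho)+\alpha\log\Big(1-\frac x\alpha\Big)+\beta\log\Big(1-\frac x\beta\Big)-\log(1-x).$$

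*Proof.* By (7), $L-\lambda\to0$. The sum $\Phi_k$ has at most $n$ nonzero terms. By (1), its $l$-th term is $\exp(nf(l/n)+O(\log n))$, uniformly for $0\le l\le an$, where

$$f(y)=y\log\rho+\alpha H(y/\alpha)+\beta H(y/\beta)-H(y).$$

Since $f$ is continuous on $[0,a]$, it follows that $\frac1n\log\Phi_k\to\max f$. The derivative

$$f'(y)=\log\Big(\rho\cdot\frac{\alpha-y}y\cdot\frac{\beta-y}{1-y}\Big)$$

decreases strictly from $+\infty$ to $-\infty$ on $(0,a)$. So $x$ exists, is unique, and maximizes $f$. Finally, substitute $y=x$ in the identity

$$f(y)=yf'(y)-\alpha\log(1-y/\alpha)-\beta\log(1-y/\beta)+\log(1-y).\qquad∎$$

For a single fixed state, the limiting rate of a rotation-invariant sampler is already known from the MANOVA spectral law; see [9]. The content of Corollary 4 is that it gives the minimax value, over all samplers and all states.
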